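\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\li}{\operatorname{Li}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\def\Z{{\mathbb Z}} \def\F{{\mathbb F}} \def\Q{{\mathbb Q}}
\def\E{\widetilde{E}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Linnik's problem for cyclic reduction]{Linnik's Problem for Cyclic Reduction of Elliptic Curves below the Exponent Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G05; Secondary 11N13, 11N36, 11R45}
\keywords{Cyclic reduction of elliptic curves, Linnik's problem, primes in arithmetic progressions, Chebotarev density theorem, shifted primes}

\begin{abstract}
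Let $E/\Q$ be an elliptic curve of conductor $N_E$ with an irrational point of order two. We show that its least prime of cyclic reduction is $O((\log N_E)^{2.88})$, and $O((\log N_E)^{9/4})$ if its Galois representations modulo primes are all surjective. The previous exponent, due to Cojocaru and Murty, was $4+\eps$. For a fixed curve without complex multiplication, we also find a positive proportion of primes of cyclic reduction up to $x$ in every reduced class to every modulus $f\le x^{3/10}$ coprime to a constant depending on $E$. The known asymptotic formula stops at $f=x^{1/4}$. The proofs use the recently proved Riemann hypothesis for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the problem}
Let $E/\Q$ be an elliptic curve of conductor $N_E$. For a prime $p\nmid N_E$, write $\E(\F_p)$ for the group of points of the reduced curve, and call $p$ a \emph{prime of cyclic reduction} if this group is cyclic. Put $K_d=\Q(E[d])$. The letters $p$ and $q$ stand for primes throughout, and GRH means the Riemann hypothesis for all Dedekind zeta functions.

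Serre \cite{Serre78} adapted Hooley's work on Artin's conjecture \cite{Hooley} to show, under GRH, that the primes of cyclic reduction have density $\sum_d\mu(d)/[K_d:\Q]$. This number is positive exactly when $K_2\ne\Q$. Ram Murty \cite{Murty} removed the hypothesis for curves with complex multiplication (CM). Gupta and Murty \cite{GM} found $\gg_E x/(\log x)^2$ primes of cyclic reduction up to $x$ for every curve with $K_2\neq\Q$, also without GRH.

In 2004, Cojocaru and Murty \cite{CoMu} studied the elliptic analogue of Linnik's problem, which asks for the size of the least prime $p_E$ of cyclic reduction. Under GRH they obtained
\begin{equation}\label{CMbound}
p_E\ll_\eps(\log N_E)^{4+\eps}
\end{equation}
for non-CM curves, and the exponent $2+\eps$ for curves with CM by a maximal order. We know of no later improvement of the exponent in \eqref{CMbound}.

Akbal and G\"ulo\u glu \cite{AG} took up the problem in arithmetic progressions. For $(a,f)=1$, let
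\[
\pi_E(x;f,a)=\#\{p\le x:\ p\nmid 2N_E,\ p\equiv a \bmod f,\ \E(\F_p)\text{ is cyclic}\}.
\]
Let $\sigma_a$ be the automorphism $\zeta_f\mapsto\zeta_f^a$ of $\Q(\zeta_f)$. Put $\gamma_{a,f}(K_d)=1$ if $\sigma_a$ is trivial on $K_d\cap\Q(\zeta_f)$, and $\gamma_{a,f}(K_d)=0$ if it is not. Under GRH they proved that
\begin{equation}\label{delta}
\pi_E(x;f,a)=(\delta_E(f,a)+o(1))\li(x),\qquad
\delta_E(f,a)=\sum_{d\ge1}\frac{\mu(d)\gamma_{a,f}(K_d)}{[K_d(\zeta_f):\Q]},
\end{equation}
with an error term explicit in $f$. For non-CM curves that error term exceeds the main term once $f\ge x^{1/4}$, so the exponent $4$ appears here too. The vanishing of $\delta_E(f,a)$ has since been studied by Jones and Lee \cite{JL}.

The status of GRH has recently changed. The Riemann hypothesis for Dirichlet $L$-functions was proved by Alp\"oge, with Claude (see \cite{Liu} for a written account), and the case of an arbitrary number field is \cite[Theorem 1.1]{ERH}. We use this theorem without further mention. A reader who prefers not to rely on these preprints may read our results as conditional on GRH, just as \eqref{CMbound} and \eqref{delta} were.

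\subsection{The goal of this paper}
We write $\pi_E(x)=\pi_E(x;1,1)$. From now on, $p_E$ and $p_E(f,a)$ denote the least primes counted by $\pi_E(x)$ and $\pi_E(x;f,a)$. Our aim is to lower the exponent $4$, both in $\log N_E$ and in $f$.

The exponent arises as follows. Cyclicity fails at $p$ when $p$ splits completely in some $K_q$. Ignoring powers of $\log x$, the Chebotarev theorem deals with
\[
q\le y=\frac{\sqrt x}{f\log N_E},
\]
and Hasse's inequality deals with $q>x^{1/4}$. These ranges meet only when $x\ge(f\log N_E)^4$.

We allow a gap of the size of a power of $x$ between the two ranges. If $p$ splits completely in $K_q$, then $q\mid p-1$. We therefore discard every $p$ for which $p-1$ has a prime factor in the gap. This costs a positive proportion of the primes, but the discarded set does not depend on $E$. Its size is a question about shifted primes, and can be estimated in ranges where nothing is known about $K_q$.

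The use of the congruence $p\equiv1\bmod q$ for intermediate $q$ goes back to Hooley \cite{Hooley}, whose intermediate range is short enough to contribute nothing. Gupta and Murty \cite{GM} restrict the factorization of $p-1$ in order to avoid the fields $K_q$, and the same principle underlies the recent work \cite{OAIArtin} on primitive roots. Our treatment of $q>x^{1/4}$ is that of \cite{GM,CoMu,AG}.

\subsection{Results uniform in the curve}
If $K_2\ne\Q$, then $[K_2:\Q]$ is $2$, $3$ or $6$. Put
\[
c_n=\frac{4}{2-e^{1/n-1}},\qquad\text{so that}\qquad
c_2=2.870\ldots,\quad c_3=2.690\ldots,\quad c_6=2.555\ldots.
\]

\begin{theorem}\label{T:all}
Let $n\in\{2,3,6\}$ and $c>c_n$. There are positive constants $x_0$ and $\kappa$, depending only on $n$ and $c$, such that every elliptic curve $E/\Q$ with $[K_2:\Q]=n$ satisfies
\[
\pi_E(x)\ge\kappa\,\frac{x}{\log x}\qquad\text{for all }x\ge\max\{x_0,(\log N_E)^c\}.
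\]
In particular, $p_E\ll(\log N_E)^{2.88}$ whenever $K_2\neq\Q$, with an absolute implied constant.
\end{theorem}

When the division fields are large, we can afford to discard almost four fifths of the primes. The next theorem does so with the help of the Poisson--Dirichlet law for $p-1$, proved by OpenAI \cite{OAIPD} and quoted in Lemma \ref{L:PD}. That law is used nowhere else in the paper.

\begin{theorem}\label{T:generic}
There is an absolute constant $x_0$ such that every elliptic curve $E/\Q$ with
\begin{equation}\label{fifth}
\sum_q\frac1{[K_q:\Q]}\le\frac15
\end{equation}
satisfies
\[
\pi_E(x)\ge\frac{x}{125\log x}\qquad\text{for all }x\ge\max\{x_0,(\log N_E)^{9/4}\}.
\]
In particular, $p_E\ll(\log N_E)^{9/4}$ for these curves.
\end{theorem}

We regard $G_q=\Gal(K_q/\Q)$ as a subgroup of $\GL_2(\F_q)$. Condition \eqref{fifth} holds if $G_q=\GL_2(\F_q)$ for every $q$, since the sum is then less than $\frac16+\frac1{48}+\frac1{160}$. Thus Theorem \ref{T:generic} applies to every Serre curve. By a theorem of Duke \cite{Duke}, it applies to almost all elliptic curves ordered by height.

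\begin{rem}\label{R:two}
An exponent below $2$ for all curves would improve Ankeny's GRH bound $O((\log\ell)^2)$ for the least quadratic non-residue modulo a prime $\ell\equiv1\bmod 4$. Indeed, the curve $Y^2=(X-1)(X^2-\ell)$ has $\log N_E\ll\log\ell$ and $K_2=\Q(\sqrt\ell)$, so $p_E$ is a non-residue modulo $\ell$.
\end{rem}

\subsection{Results for large moduli}
For $1/4\le\theta<1/2$, define
\begin{equation}\label{Itheta}
I(\theta)=\int_{1/2-\theta}^{1/4}\frac{2\,dt}{t(1-\theta-t)}
=\frac2{1-\theta}\log\frac1{(1-2\theta)(3-4\theta)}.
\end{equation}
This function is continuous, and $I(1/4)=0$.

\begin{theorem}\label{T:moduli}
Let $E/\Q$ be a non-CM curve, let $1/4\le\theta<1/2$, and let $\eps>0$. If $x$ is large in terms of $E$, $\theta$ and $\eps$, then
\begin{equation}\label{twosided}
-\bigl(I(\theta)+\eps\bigr)\frac{\li(x)}{\varphi(f)}
\le\pi_E(x;f,a)-\delta_E(f,a)\li(x)\le\eps\,\frac{\li(x)}{\varphi(f)}
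\end{equation}
for every $f\le x^\theta$ and every $a$ coprime to $f$. Moreover, there is some $\theta_E>1/4$ such that
\[
\pi_E(x;f,a)\ge\tfrac12\delta_E(f,a)\li(x)
\]
for all large $x$, all $f\le x^{\theta_E}$ and all $a$ coprime to $f$. In particular, $p_E(f,a)\ll_E f^{1/\theta_E}$ whenever $\delta_E(f,a)>0$.
\end{theorem}

In two general situations the exponent can be made independent of the curve. As in \cite{AG}, let $M_E$ be the product of the primes $q$ such that $q\mid 30N_E$ or $G_q\ne\GL_2(\F_q)$. For a non-CM curve this is a finite product, by \cite{Serre72}.

\begin{theorem}\label{T:explicit}
Let $E/\Q$ be a non-CM curve, and let $(a,f)=1$.
\begin{enumerate}
\item Suppose that $K_2\ne\Q$ and $(f,M_E)=1$. If $x$ is large in terms of $E$ and $f\le x^{3/10}$, then
\[
\pi_E(x;f,a)\gg_E\frac{x}{\varphi(f)\log x}.
\]
In particular, $p_E(f,a)\ll_E f^{10/3}$.
\item Suppose that $G_q=\GL_2(\F_q)$ for every $q$. If $x$ exceeds an absolute constant and $f\log N_E\le x^{7/25}$, then
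\[
\pi_E(x;f,a)\ge\frac{\li(x)}{15\,\varphi(f)}.
\]
In particular, $p_E(f,a)\ll(f\log N_E)^{25/7}$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

The hypotheses of part (1) are those under which \cite[Theorem 4]{AG} gives $\delta_E(f,a)>0$.

\begin{rem}
These results fall short of a full solution. We do not reach the exponent $2+\eps$, which Remark \ref{R:two} suggests is the natural limit of GRH. We also do not prove the asymptotic formula \eqref{delta} for $f=x^\theta$ with $\theta>1/4$. Only its upper half is obtained for all $\theta<1/2$.
\end{rem}

\section{Proofs of Theorems \ref{T:all} and \ref{T:generic}}

\subsection{Preliminaries}
In this subsection $E/\Q$ is an arbitrary elliptic curve, and all implied constants are absolute. Recall that $\Q(\zeta_q)\subseteq K_q$, and that $|\E(\F_p)|=p+1-a_p$ with $|a_p|\le2\sqrt p$. Since $N_E\ge11$, we have $\log N_E>2$.

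\begin{lemma}[{\cite[Lemma 2.1]{CoMu}}]\label{L:criterion}
Let $p\nmid2N_E$. Then $\E(\F_p)$ contains $(\Z/q\Z)^2$ if and only if $p$ splits completely in $K_q$. Hence $\E(\F_p)$ is cyclic if and only if $p$ splits completely in no $K_q$.
\end{lemma}

In particular, if such a prime $p$ splits completely in $K_q$, then
\begin{equation}\label{cong}
p\equiv1\bmod q,\qquad q^2\mid p+1-a_p,\qquad q\le\sqrt p+1.
\end{equation}

For squarefree $d$ and $(a,f)=1$, let $\pi_d(x;f,a)$ be the number of primes $p\le x$ such that $p\nmid2N_E$, $p\equiv a\bmod f$, and $p$ splits completely in $K_d$. Put
\[
r_d(f,a)=\frac{\gamma_{a,f}(K_d)\,\varphi(f)}{[K_d(\zeta_f):\Q]}.
\]

\begin{lemma}\label{L:cheb}
For $x\ge2$, we have
\[
\pi_d(x;f,a)=r_d(f,a)\frac{\li(x)}{\varphi(f)}+O\bigl(\sqrt x\log(dfN_Ex)\bigr).
\]
The number of all primes $p\le x$ with $p\equiv a\bmod f$ is
\begin{equation}\label{dirichlet}
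\pi(x;f,a)=\frac{\li(x)}{\varphi(f)}+O\bigl(\sqrt x\log(fx)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $L/\Q$ be Galois, let $R$ be the product of its ramified primes, and let $\tau$ be a central element of $\Gal(L/\Q)$. By GRH and \cite[Th\'eor\`eme 4 and Proposition 6]{Serre81}, the number of unramified $p\le x$ with Frobenius $\tau$ is
\[
\frac{\li(x)}{[L:\Q]}+O\bigl(\sqrt x\log([L:\Q]Rx)\bigr).
\]
Taking $L=\Q(\zeta_f)$ gives \eqref{dirichlet}.

Now take $L=K_d(\zeta_f)$. Its degree is at most $d^4f$, and $R\mid dfN_E$. An automorphism that is trivial on $K_d$ and restricts to $\sigma_a$ exists exactly when $\gamma_{a,f}(K_d)=1$, and it is then unique and central. The primes dividing $2dfN_E$ are absorbed by the error term.
\end{proof}

We write $G'$ for the commutator subgroup of a group $G$.

\begin{lemma}\label{L:degree}
For every prime $q$, we have $r_q(f,a)\le1/|G_q'|$. If $q>163$ and $q\nmid f$, then
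\[
r_q(f,a)\le\frac8{(q-1)^2}.
\]
\end{lemma}

\begin{proof}
The commutator subgroup of $\Gal(K_q(\zeta_f)/\Q)$ fixes $\Q(\zeta_q,\zeta_f)$ and maps onto $G_q'$. Therefore
\[
[K_q(\zeta_f):\Q]\ge[\Q(\zeta_q,\zeta_f):\Q]\,|G_q'|.
\]
This gives the first claim. It also reduces the second to the bound $|G_q'|\ge(q-1)/8$ for $q>163$.

For such $q$, the group $G_q$ acts irreducibly on $E[q]$, by Mazur's theorem on rational isogenies \cite{Mazur}. If $q$ divides $|G_q|$, then $G_q\supseteq\SL_2(\F_q)$ by \cite[Proposition 15]{Serre72}, and so $G_q'=\SL_2(\F_q)$.

Otherwise, the image $\overline G$ of $G_q$ in $\PGL_2(\F_q)$ is cyclic, dihedral, or one of $A_4$, $S_4$, $A_5$, by \cite[Proposition 16]{Serre72}. The image in $\overline G$ of an inertia group at $q$ contains an element of order at least $(q-1)/4$, by \cite[\S8.4, Lemme 18$'$]{Serre81}. This rules out the last three groups. If $\overline G$ were cyclic, then $G_q$ would be abelian and would preserve the two eigenlines of complex conjugation, contrary to irreducibility. So $\overline G$ is dihedral of order $2k$ with $k\ge(q-1)/4$, and $|G_q'|\ge|\overline G{}'|\ge k/2$.
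\end{proof}

For the rest of the paper we put
\[
z=x^{1/4}\log x.
\]

\begin{lemma}\label{L:large}
For $x\ge3$, we have
\[
\sum_{\substack{q>z\\ q\nmid f}}\pi_q(x;f,a)\ll\frac{x}{f(\log x)^2}+\sqrt x\log x.
\]
\end{lemma}

\begin{proof}
By \eqref{cong}, only the primes $q\le\sqrt x+1$ contribute, and a prime $p$ counted by $\pi_q(x;f,a)$ has $a_p\equiv2\bmod q$. This leaves $O(\sqrt x/q)$ values of $a_p$. For each of them, the conditions $p\equiv a_p-1\bmod q^2$ and $p\equiv a\bmod f$ place $p$ in one class modulo $q^2f$. Hence the sum is
\[
\ll\sum_{z<q\le\sqrt x+1}\frac{\sqrt x}{q}\Bigl(\frac{x}{q^2f}+1\Bigr)
\ll\frac{x^{3/2}}{fz^2}+\sqrt x\log x.\qedhere
\]
\end{proof}

The last lemma lets us dispose of the small primes $q$ by a congruence. It is a variant of \cite[Lemma 3]{GM} and \cite[Lemma 2]{AG}.

\begin{lemma}\label{L:generate}
For $M\ge1$, let $B(M)$ be the set of $b\in(\Z/M\Z)^\times$ such that $b\not\equiv1\bmod q$ for every odd prime $q\mid M$. Then $B(M)$ is non-empty and generates $(\Z/M\Z)^\times$. Consequently, if $\Q\ne L\subseteq\Q(\zeta_M)$, then $\sigma_b$ is non-trivial on $L$ for some $b\in B(M)$.
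\end{lemma}

\begin{proof}
The set $B(M)$ contains $-1$. It is a product of sets $B_q\subseteq(\Z/q^k\Z)^\times$, taken over the prime powers $q^k\,\|\,M$. For $q\ne3$, the set $B_q$ contains more than half of the group, so $B_qB_q^{-1}$ is the whole group. For $q=3$, the set $B_3B_3^{-1}$ consists of the units congruent to $1$ modulo $3$. Thus $B(M)B(M)^{-1}$ and $-1$ together generate $(\Z/M\Z)^\times$. The last claim holds because the classes $b$ with $\sigma_b$ trivial on $L$ form a proper subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{T:all}}
Decreasing $c$ strengthens the statement, so we may assume that $c_n<c<4$. Put
\[
u=\frac12-\frac1c,\qquad \lambda=\log\frac1{4u},\qquad y=\frac{x^u}{(\log x)^3}.
\]
Then $0<u<1/4$. The inequality $c>c_n$ is equivalent to $4u>e^{1/n-1}$, that is, to
\[
\eta:=1-\frac1n-\lambda>0.
\]
Fix $w\ge163$ such that $\sum_{q>w}8/(q-1)^2\le\eta/2$, and let $W$ be the product of the odd primes up to $w$. These choices depend only on $n$ and $c$. The same is true of the implied constants and the terms $o(1)$ below. We assume throughout that $\log N_E\le x^{1/c}$.

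\subsubsection{The primes $q\le w$}
If $K_2\cap\Q(\zeta_W)\neq\Q$, use Lemma \ref{L:generate} to choose $b\in B(W)$ such that $\sigma_b$ is non-trivial on this field. Then $r_2(W,b)=0$. If $K_2\cap\Q(\zeta_W)=\Q$, choose any $b\in B(W)$. Then $r_2(W,b)=1/n$. In both cases, Lemma \ref{L:cheb} gives
\begin{equation}\label{s1}
\pi_1(x;W,b)-\pi_2(x;W,b)\ge\Bigl(1-\frac1n+o(1)\Bigr)\frac{\li(x)}{\varphi(W)}.
\end{equation}
For odd $q\le w$ we have $b\not\equiv1\bmod q$, so $\pi_q(x;W,b)=0$ by \eqref{cong}.

\subsubsection{The primes $w<q\le y$}
Here $\log(qWN_Ex)\ll x^{1/c}$. The error terms in Lemma \ref{L:cheb} therefore add up to
\[
O(yx^{1/2+1/c})=O\bigl(x/(\log x)^3\bigr).
\]
By Lemma \ref{L:degree} and the choice of $w$,
\begin{equation}\label{s2}
\sum_{w<q\le y}\pi_q(x;W,b)\le\Bigl(\frac\eta2+o(1)\Bigr)\frac{\li(x)}{\varphi(W)}.
\end{equation}

\subsubsection{The primes $y<q\le z$}
Take $x$ so large that $y>w$. By \eqref{cong}, the primes counted by $\pi_q(x;W,b)$ lie in one reduced class modulo $qW$. We apply \eqref{dirichlet}, whose error term does not involve $N_E$. Mertens' theorem then gives
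\begin{equation}\label{s3}
\begin{split}
\sum_{y<q\le z}\pi_q(x;W,b)
&\le\frac{\li(x)}{\varphi(W)}\sum_{y<q\le z}\frac1{q-1}+O(z\sqrt x\log x)\\
&=(\lambda+o(1))\frac{\li(x)}{\varphi(W)}.
\end{split}
\end{equation}

\subsubsection{Conclusion}
The primes $q>z$ contribute $O(x/(\log x)^2)$, by Lemma \ref{L:large}. Combining this with Lemma \ref{L:criterion} and \eqref{s1}--\eqref{s3}, we obtain
\[
\pi_E(x)\ge\pi_1(x;W,b)-\sum_q\pi_q(x;W,b)
\ge\Bigl(\frac\eta2+o(1)\Bigr)\frac{\li(x)}{\varphi(W)}.
\]
The theorem follows with $\kappa=\eta/(3\varphi(W))$. \qed

\subsection{Proof of Theorem \ref{T:generic}}
For $p\ge3$, list the prime factors of $p-1$ with multiplicity as $q_1(p)\ge q_2(p)\ge\cdots$, and continue the list with ones. Put $V_j(p)=\log q_j(p)/\log(p-1)$. Let $(L_1,L_2,\ldots)$ be a random sequence having the Poisson--Dirichlet distribution with parameter one.

\begin{lemma}[{\cite[Theorem 1.1]{OAIPD}}]\label{L:PD}
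Fix $k\ge1$, and choose $p$ uniformly among the primes in $[3,x]$. As $x\to\infty$, the vector $(V_1(p),\ldots,V_k(p))$ converges in distribution to $(L_1,\ldots,L_k)$.
\end{lemma}

\begin{lemma}\label{L:window}
Let $y=x^{1/18}/(\log x)^3$. For large $x$, there are at least $0.209\li(x)$ primes $p\le x$ such that $p-1$ has no prime factor in $(y,z]$.
\end{lemma}

\begin{proof}
Let $J=[1/18,1/4]$, and let $T$ be the number of $j$ with $L_j\in J$. The standard formula for the correlation functions of the Poisson--Dirichlet process (see \cite{AKM}) gives
\[
\mathbb E\binom Tk=\frac1{k!}
\int_{\substack{t_1,\ldots,t_k\in J\\ t_1+\cdots+t_k\le1}}
\frac{dt_1\cdots dt_k}{t_1\cdots t_k}.
\]
Put $\lambda=\log(9/2)$. For $k\le4$ the condition on the sum is automatic, so the right side equals $\lambda^k/k!$. For $k=5$ it is at most $\lambda^5/5!$. Bonferroni's inequality yields
\[
\mathbb P(T=0)\ge\sum_{k=0}^5(-1)^k\,\mathbb E\binom Tk
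\ge\sum_{k=0}^5\frac{(-\lambda)^k}{k!}=0.20904\ldots.
\]

For $0<\rho<1/200$, let $J_\rho=[1/18-\rho,1/4+\rho]$. Since $L_j\le1/j$ and $V_j(p)\le1/j$, only the first nineteen terms of either sequence can lie in $J_\rho$. As $\rho\downarrow0$, the probability that no $L_j$ lies in $J_\rho$ therefore increases to $\mathbb P(T=0)$. Fix $\rho$ such that this probability exceeds $0.20902$.

Avoiding $J_\rho$ is an open condition on the first nineteen coordinates. By Lemma \ref{L:PD}, the primes for which no $V_j(p)$ lies in $J_\rho$ have lower density at least $0.20902$. Finally, let $x$ be large and $x/\log x<p\le x$. Every $q\in(y,z]$ then satisfies $\log q/\log(p-1)\in J_\rho$. The lemma follows, since there are only $o(\li(x))$ primes $p\le x/\log x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
Let $y$ be as in Lemma \ref{L:window}, and assume that $\log N_E\le x^{4/9}$. Since $\frac1{18}+\frac12+\frac49=1$, Lemma \ref{L:cheb} and \eqref{fifth} give
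\[
\sum_{q\le y}\pi_q(x;1,1)\le\frac{\li(x)}5+O\Bigl(\frac{x}{(\log x)^3}\Bigr).
\]
The primes supplied by Lemma \ref{L:window} split completely in no $K_q$ with $y<q\le z$. By Lemma \ref{L:large}, only $O(x/(\log x)^2)$ primes $p\le x$ divide $2N_E$ or split completely in some $K_q$ with $q>z$. Hence Lemma \ref{L:criterion} gives
\[
\pi_E(x)\ge(0.209-0.2)\li(x)+O\Bigl(\frac{x}{(\log x)^2}\Bigr),
\]
with an absolute implied constant. This proves the theorem.
\end{proof}

\section{Proofs of Theorems \ref{T:moduli} and \ref{T:explicit}}

\subsection{Preliminaries}
When $f$ is large, the moduli $qf$ that occur in the gap are too large for \eqref{dirichlet} to be of use. We replace it by the Brun--Titchmarsh inequality \cite{MV},
\begin{equation}\label{BT}
\pi(x;m,b)\le\frac{2x}{\varphi(m)\log(x/m)}\qquad(1\le m<x).
\end{equation}

\begin{prop}\label{P:main}
Let $1/4\le\theta<1/2$ and $\eps>0$, and let $x$ be large in terms of $\theta$ and $\eps$ alone. Let $E/\Q$ be any elliptic curve, and suppose that $f\log N_E\le x^\theta$ and $(a,f)=1$. Then, for every $w\ge1$,
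\begin{equation}\label{tail}
\sum_{q>w}\pi_q(x;f,a)\le
\Bigl(\sum_{q>w}r_q(f,a)+I(\theta)+\eps\Bigr)\frac{\li(x)}{\varphi(f)}.
\end{equation}
Moreover,
\begin{equation}\label{lower}
\pi_E(x;f,a)\ge
\Bigl(1-\sum_qr_q(f,a)-I(\theta)-2\eps\Bigr)\frac{\li(x)}{\varphi(f)}.
\end{equation}
\end{prop}

\begin{proof}
Put $y=x^{1/2-\theta}/(\log x)^3$. We divide the primes $q>w$ into three sets.

If $q\le y$ or $q\mid f$, we use Lemma \ref{L:cheb}. There are $O(y)$ such primes, so the error terms add up to
\[
\ll y\sqrt x\,(\log N_E)(\log x)=\frac{x^{1-\theta}\log N_E}{(\log x)^2}
\le\frac{x}{f(\log x)^2}.
\]

If $y<q\le z$ and $q\nmid f$, the primes counted by $\pi_q(x;f,a)$ lie in one class modulo $qf$, by \eqref{cong}. By \eqref{BT}, these $q$ contribute at most
\[
\frac{x}{\varphi(f)\log x}\sum_{y<q\le z}\frac{2}{(q-1)(1-\theta-\log q/\log x)}.
\]
By Mertens' theorem and partial summation, the last sum tends to the integral in \eqref{Itheta} as $x\to\infty$.

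If $q>z$ and $q\nmid f$, we use Lemma \ref{L:large}. Since $f\le x^\theta$ and $\theta<1/2$, these $q$ contribute $o(\li(x)/\varphi(f))$. This proves \eqref{tail}.

Lemma \ref{L:cheb} also gives $\pi_1(x;f,a)=(1+o(1))\li(x)/\varphi(f)$. Subtracting \eqref{tail} with $w=1$ and using Lemma \ref{L:criterion}, we obtain \eqref{lower}.
\end{proof}

If $q$ is odd and $G_q=\GL_2(\F_q)$, then $G_q'=\SL_2(\F_q)$. In this case Lemma \ref{L:degree} gives
\begin{equation}\label{full}
r_q(f,a)\le\frac1{q^3-q}.
\end{equation}
We shall sum this bound by means of the identity
\begin{equation}\label{telescope}
\sum_{k\ge m}\frac1{k^3-k}=\frac1{2m(m-1)}\qquad(m\ge2).
\end{equation}

\subsection{A lower bound for the non-zero densities}
Let $E$ be a non-CM curve. By Serre's theorem \cite{Serre72}, the image of $\Gal(\overline\Q/\Q)$ in $\GL_2(\widehat\Z)$ is open. In particular, the series in \eqref{delta} converges absolutely.

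Let $A_w$ be the set of $\sigma\in\Gal(\overline\Q/\Q)$ that restrict to $\sigma_a$ on $\Q(\zeta_f)$ and are non-trivial on $K_q$ for every $q\le w$. Let $P(w)$ be the product of the primes up to $w$. For squarefree $d$, the field $K_d$ is the compositum of the $K_q$ with $q\mid d$. By inclusion and exclusion, the normalized Haar measure of $A_w$ is therefore
\[
\delta_w=\frac1{\varphi(f)}\sum_{d\mid P(w)}\mu(d)\,r_d(f,a).
\]
Letting $w\to\infty$, we see that $\delta_E(f,a)$ is the measure of $A=\bigcap_wA_w$. It follows that
\begin{equation}\label{truncate}
0\le\delta_w-\delta_E(f,a)\le\frac1{\varphi(f)}\sum_{q>w}r_q(f,a).
\end{equation}

\begin{lemma}\label{L:gap}
There is some $\eta_E>0$, depending only on $E$, such that $\delta_E(f,a)\ge\eta_E/\varphi(f)$ whenever $\delta_E(f,a)\ne0$.
\end{lemma}

\begin{proof}
By the open image theorem, there is a squarefree multiple $m$ of $6$ such that $\Gal(\overline\Q/K_m)$ maps onto $\GL_2(\F_q)$ for every $q\nmid m$. The commutators of this Galois group lie in $U=\Gal(\overline\Q/K_m(\zeta_f))$. Hence the image of $U$ in $\GL_2(\F_q)$ contains $\SL_2(\F_q)$ for these $q$.

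Suppose that $\delta_E(f,a)\neq0$, and choose $\sigma\in A$. Every element of the coset $\sigma U$ restricts to $\sigma_a$ and is non-trivial on $K_q$ for each $q\mid m$. For $q\nmid m$, the proportion of $\sigma U$ that is trivial on $K_q$ is at most $1/(q^3-q)$. By \eqref{telescope}, these proportions add up to at most $1/40$. Thus
\[
\delta_E(f,a)\ge\frac{39}{40\,[K_m(\zeta_f):\Q]}
\ge\frac1{2\,[K_m:\Q]\,\varphi(f)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:moduli}}
By \eqref{full}, we may fix $w$, depending only on $E$ and $\eps$, such that $\sum_{q>w}r_q(f,a)\le\eps/4$ for all $f$ and $a$. By Lemma \ref{L:cheb},
\[
\Sigma:=\sum_{d\mid P(w)}\mu(d)\pi_d(x;f,a)=\delta_w\li(x)+O_{E,\eps}(\sqrt x\log x),
\]
and the error term is $o(\li(x)/\varphi(f))$ uniformly for $f\le x^\theta$. By Lemma \ref{L:criterion},
\[
\Sigma-\sum_{q>w}\pi_q(x;f,a)\le\pi_E(x;f,a)\le\Sigma.
\]
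The upper bound in \eqref{twosided} now follows from \eqref{truncate}.

For the lower bound, choose $\theta'\in(\theta,1/2)$ with $I(\theta')\le I(\theta)+\eps/4$. For large $x$ we have $f\log N_E\le x^{\theta'}$. Applying \eqref{tail} with $\theta'$ and $\eps/4$ gives
\[
\sum_{q>w}\pi_q(x;f,a)\le\Bigl(I(\theta)+\frac{3\eps}4\Bigr)\frac{\li(x)}{\varphi(f)}.
\]
Since $\delta_w\ge\delta_E(f,a)$, this completes the proof of \eqref{twosided}.

Finally, choose $\theta_E\in(1/4,1/2)$ with $I(\theta_E)\le\eta_E/4$, and apply \eqref{twosided} with $\theta=\theta_E$ and $\eps=\eta_E/4$. If $\delta_E(f,a)>0$, Lemma \ref{L:gap} shows that
\[
\pi_E(x;f,a)\ge\Bigl(\delta_E(f,a)-\frac{\eta_E}{2\varphi(f)}\Bigr)\li(x)
\ge\tfrac12\delta_E(f,a)\li(x).
\]
If $\delta_E(f,a)=0$, there is nothing to prove. \qed

\subsection{Proof of Theorem \ref{T:explicit}}
We begin with part (1). The group $G_2$ is a non-trivial subgroup of $S_3$, so the maximal abelian subextension $L$ of $K_2/\Q$ is not $\Q$. The conductor of $L$ is composed of primes dividing $2N_E$. Let $M$ be the least common multiple of this conductor and $M_E$. Then $(M,f)=1$.

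By Lemma \ref{L:generate}, there is some $b\in B(M)$ such that $\sigma_b$ is non-trivial on $L$. Choose $a'$ with $a'\equiv a\bmod f$ and $a'\equiv b\bmod M$. Then $\sigma_{a'}$ is non-trivial on $L\subseteq K_2$, and on $\Q(\zeta_q)\subseteq K_q$ for every odd $q\mid M_E$. Hence $r_q(fM,a')=0$ for every $q\mid M_E$. All other primes are at least $7$ and satisfy \eqref{full}, so \eqref{telescope} gives
\[
\sum_qr_q(fM,a')\le\frac1{84}<0.012.
\]
For large $x$ and $f\le x^{3/10}$, we have $fM\log N_E\le x^{0.301}$. Also, $I(0.301)<0.961$ by \eqref{Itheta}. It follows from \eqref{lower} that
\[
\pi_E(x;f,a)\ge\pi_E(x;fM,a')\ge\frac{\li(x)}{50\,\varphi(M)\varphi(f)},
\]
which proves part (1).

In part (2), the group $G_2'$ has order $3$. Lemma \ref{L:degree}, \eqref{full} and \eqref{telescope} give
\[
\sum_qr_q(f,a)\le\frac13+\frac1{24}+\frac1{40}=\frac25.
\]
We have $I(7/25)<0.527$ and $1-0.4-0.527>1/15$, so the result follows from \eqref{lower}. The threshold for $x$ in Proposition \ref{P:main} does not depend on $E$, and hence the constants are absolute. \qed

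\end{document}
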